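\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\brk}{\underline{\mathbf{rk}}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VSPb}{\underline{\mathrm{VSP}}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{Border identifiability without multigraded regularity}
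\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the criterion of Ma\'ndziuk and Ventura for border identifiability with respect to a smooth projective toric variety. Their argument goes through local cohomology and the multigraded regularity of Maclagan and Smith. Ours is a dimension count based on multiplication by a nonzerodivisor. It also yields a more general criterion, in which any ample class may replace the sum of the generators of the nef semigroup. We apply the method to sums of points and to concise $3$-tensors of minimal border rank.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{Keywords:} Border rank, Border identifiability, Apolarity, Cox ring, Hilbert function.

\noindent\textbf{AMS Mathematical Subject Classification 2020:} Primary 14N07; Secondary 14M25, 14C05, 15A69.
}

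\tableofcontents

\section{Introduction}

Whether a tensor or a form has only one shortest decomposition is a classical question. For border rank, where decompositions are limits, one first needs a space in which to compare them. The {\it border apolarity} of Buczy\'nska and Buczy\'nski \cite{BB} provides one. Given a smooth projective toric variety $X$ and a point $F$ of its ambient space, it encodes the border decompositions of $F$ of length $r$ by ideals in the Cox ring of $X$. These ideals form the {\it border variety of sums of powers} $\VSPb(F,r)$.

Ma\'ndziuk and Ventura \cite{MV} studied these varieties systematically. They called $F$ {\it border identifiable} when $\VSPb(F,r)$ has exactly one point for $r$ equal to the border rank $\brk(F)$. Their main theorem on this notion \cite[Theorem 6.2]{MV} deduces it from two values of a Hilbert function and the presence of one saturated ideal. Our purpose is to prove that theorem with much lighter tools.

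\medskip
\noindent{\bf Main results.}\\
Let $S$ be the Cox ring of $X$, with irrelevant ideal $B$ and graded dual $T$. Let $\bb{c}_1,\ldots,\bb{c}_l$ be the minimal generators of the semigroup $\KK$ of nef classes.

\begin{theo*}[Theorem \ref{thm:main}]
Let $X\subset\PP(T_{\bb v})$ and let $F\in T_{\bb v}$ have border rank $r$. Let $\bb e$ be an ample class, for instance $\bb e=\bb c_1+\cdots+\bb c_l$. Assume that some $\bb u\in\KK$ satisfies
\[
\HF(S/\Ann(F),\bb u)=\HF(S/\Ann(F),\bb u+\bb e)=r .
\]
If $I\in\VSPb(F,r)$ is $B$-saturated, then it is the only point of $\VSPb(F,r)$.
\end{theo*}

\noindent The case $\bb e=\bb c_1+\cdots+\bb c_l$ is \cite[Theorem 6.2]{MV}. Example \ref{ex:dP6} shows that other ample classes cover further cases.

The proof in \cite{MV} shows that $I_{\bb u+\bb e}$ generates $I$ in all the degrees of $\bb u+\bb e+\KK$. To get there, it places the degrees $\bb u+\sum\varepsilon_i\bb c_i$, with $\varepsilon_i\in\{0,1\}$, in the multigraded regularity of $S/I$ by \cite[Proposition 6.7]{MS}. It transfers regularity from $S/I$ to $I$ through the long exact sequence of local cohomology and the vanishing \cite[Corollary 3.6]{MS}. It then applies the generation theorem \cite[Theorem 5.4]{MS}. For $X=\PP^n$ there is a second proof \cite[Corollary 6.3]{MV}, which quotes a bound on the degrees of the generators of $I$ from \cite[Theorem 1.69]{IK}.

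We use no result on regularity or on degrees of generators. Given a second point $J$ of $\VSPb(F,r)$, we exhibit $r$ elements spanning $S/(I\cap J)$ in degree $\bb u+k\bb e$ for $k\gg0$. This forces $I$ and $J$ to agree in those degrees, and saturation does the rest. Apart from basic facts on toric divisors, the one theorem we quote is Serre vanishing, for a sheaf that does not depend on $F$, $I$ or $J$. On products of projective spaces even that is unnecessary.

Several ingredients have precedents. The reduction to the equality $I_{\bb u+\bb e}=J_{\bb u+\bb e}$ and the descent from high degrees by a nonzerodivisor are as in \cite{MV}. On $\PP^n$, propagating an equality $S_{a+1}=\ell S_a+I_{a+1}$ to higher degrees is a classical device. It explains why the Hilbert function of a finite scheme is constant once it stalls, and such equalities appear in the regularity criterion of Bayer and Stillman \cite{BS}. On toric varieties, Bender and Telen \cite{BT} use invertible multiplication maps between two graded pieces of $S/I$ to solve polynomial systems. Our observation is that this propagation, carried out modulo $I\cap J$ along a single ample direction, is all that border identifiability requires.

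\medskip
\noindent{\bf Organisation of this paper.}\\
In \S\ref{sec:prelim}, we fix notation and prove two standard lemmas. The theorem is proved in \S\ref{sec:main}. In \S\ref{sec:appl}, we give two applications, and \S\ref{sec:outlook} contains a question left open by our method.

\section{Cox rings and border apolarity}\label{sec:prelim}

\subsection{Cox rings, nef classes and ample classes}

Let $X$ be a smooth projective complex toric variety with fan $\Sigma$. Its Cox ring $S=\CC[y_0,\ldots,y_n]$ has one variable for each ray. It is graded by $\Pic(X)$, with $S_{\bb w}=H^0(\OO_X(\bb w))$. The irrelevant ideal $B$ is generated by the monomials $\prod_{i\notin\sigma}y_i$ for $\sigma\in\Sigma$. A homogeneous ideal $I$ is {\it $B$-saturated} if $(I:B)=I$. We write $\HF(S/I,\bb w)=\dim_\CC(S/I)_{\bb w}$. For linear subspaces $U,V$ of a $\CC$-algebra, $UV$ is the span of the products of their elements, and $U^k$ is the $k$-fold product of $U$.

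The semigroup $\KK$ consists of the classes $\bb w$ such that, for every $\sigma\in\Sigma$, some monomial in the variables $y_i$ with $i\notin\sigma$ has degree $\bb w$. We recall two textbook facts \cite[Theorems 6.1.15, 6.3.12 and 6.3.22]{CLS}.
\begin{enumerate}
\item[(i)] The elements of $\KK$ are the globally generated classes, or equivalently the nef classes. They are the lattice points of a full-dimensional cone, the nef cone.
\item[(ii)] The ample classes are the lattice points in the interior of the nef cone, and they are very ample.
\end{enumerate}
The sum of a set of generators of a full-dimensional cone is an interior point, so $\bb c_1+\cdots+\bb c_l$ is ample. Also, if $\bb e$ is ample and $\bb w$ is any class, then $\bb w+k\bb e\in\KK$ for $k\gg0$.

The next two lemmas are well known. The first also appears in the proof of \cite[Lemma 3.5]{MV}.

\begin{lemma}\label{lem:nzd}
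Let $I\subsetneq S$ be a $B$-saturated homogeneous ideal and let $\bb w\in\KK$. Then $S_{\bb w}$ contains a nonzerodivisor on $S/I$.
\end{lemma}
\begin{proof}
An associated prime of $S/I$ has the form $P=(I:f)$ with $f\notin I$. Since $(I:B)=I$, it does not contain $B$. So for some $\sigma\in\Sigma$ it contains no $y_i$ with $i\notin\sigma$. A monomial of degree $\bb w$ in these variables then lies outside $P$. Hence the zerodivisors in $S_{\bb w}$ form a finite union of proper linear subspaces, which cannot be all of $S_{\bb w}$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\bb u\in\KK$ and let $\bb e$ be ample. Then $S_{\bb u+k\bb e}=(S_{\bb e})^kS_{\bb u}$ for $k\gg0$.
\end{lemma}
\begin{proof}
Let $\iota\colon X\to\PP=\PP(S_{\bb e}^*)$ be the closed embedding given by $\bb e$. As $\bb u$ is globally generated, there is an exact sequence of coherent sheaves
\[
0\longrightarrow\mathcal G\longrightarrow S_{\bb u}\otimes\OO_{\PP}\longrightarrow\iota_*\OO_X(\bb u)\longrightarrow0 .
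\]
Serre's theorem \cite[Theorem III.5.2]{H} states that $H^1(\mathcal G(k))=0$ for $k\gg0$, for any coherent sheaf $\mathcal G$ on $\PP$. Twisting by $\OO_\PP(k)$ and taking sections, we find that the multiplication map $S_{\bb u}\otimes\mathrm{Sym}^kS_{\bb e}\to S_{\bb u+k\bb e}$ is surjective for such $k$.
\end{proof}

\noindent On a product of projective spaces, Lemma \ref{lem:mult} holds for every $k$, simply by factoring monomials.

\subsection{Apolar ideals and border varieties of sums of powers}

Set $T_{\bb w}=S_{\bb w}^*$ and fix an ample class $\bb v$, so that $X\subset\PP(T_{\bb v})$. The {\it border rank} $\brk(F)$ of a nonzero $F\in T_{\bb v}$ is the least $r$ for which $[F]$ lies on the $r$-th secant variety of $X$. Regarding $F$ as a functional on $S_{\bb v}$, its {\it apolar ideal} is given by
\[
\Ann(F)_{\bb w}=\{g\in S_{\bb w}\mid F(gS_{\bb v-\bb w})=0\}.
\]
Put $h_{r,X}(\bb w)=\min\{r,\dim_\CC S_{\bb w}\}$. The homogeneous ideals $J$ with $\HF(S/J,\cdot)=h_{r,X}$ are the closed points of a multigraded Hilbert scheme \cite{HS}. Inside it, $\mathrm{Slip}_{r,X}$ is the closure of the set of $B$-saturated ideals of $r$ distinct points.

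\begin{definition}[{\bf Border identifiability} \cite{BB,MV}]
Let
\[
\VSPb(F,r)=\{J\in\mathrm{Slip}_{r,X}\mid J\subset\Ann(F)\},
\]
with its reduced structure. One calls $F$ {\it border identifiable} when $\VSPb(F,\brk(F))$ has exactly one point.
\end{definition}

\noindent The border apolarity theorem \cite[Theorem 3.15]{BB} states that $\VSPb(F,r)\neq\emptyset$ if and only if $\brk(F)\leq r$. We need it only in \S\ref{sec:appl}.

\section{Border identifiability and nonzerodivisors}\label{sec:main}

We first show that one graded piece distinguishes a saturated ideal from all other ideals with Hilbert function $h_{r,X}$.

\begin{proposition}\label{prop:rigid}
Let $r\geq1$ and let $I,J\subset S$ be homogeneous ideals whose quotients have Hilbert function $h_{r,X}$. Assume that $I$ is $B$-saturated. Let $\bb u\in\KK$ satisfy $\dim_\CC S_{\bb u}\geq r$, and let $\bb e$ be ample. If $I_{\bb u+\bb e}=J_{\bb u+\bb e}$, then $I=J$.
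\end{proposition}
\begin{proof}
By Lemma \ref{lem:nzd}, choose a nonzerodivisor $\ell\in S_{\bb e}$ on $S/I$. For every $k\geq0$, the space $S_{\bb u+k\bb e}\supseteq\ell^kS_{\bb u}$ has dimension at least $r$, so both $I$ and $J$ have codimension $r$ in this degree.

Write $S_{\bb u}=V\oplus I_{\bb u}$, with $\dim_\CC V=r$, and put $N=I\cap J$. The $r$-dimensional space $\ell V$ meets $I$ only in zero, so $S_{\bb u+\bb e}=\ell V\oplus I_{\bb u+\bb e}$. Since $I_{\bb u+\bb e}\subset N$ by hypothesis, this gives the case $k=1$ of
\begin{equation}\label{eq:span}
(S_{\bb e})^kS_{\bb u}\subseteq\ell^kV+N\qquad\text{for all }k\geq1 .
\end{equation}
The other cases follow by induction, because $S_{\bb e}(\ell^kV+N)\subseteq\ell^kS_{\bb e}S_{\bb u}+N\subseteq\ell^{k+1}V+N$. By \eqref{eq:span} and Lemma \ref{lem:mult}, the ideal $N$ has codimension at most $r$ in degree $\bb u+k\bb e$ for $k\gg0$. It is contained in $I$ and in $J$, which have codimension $r$ there. Therefore
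\begin{equation}\label{eq:agree}
I_{\bb u+k\bb e}=N_{\bb u+k\bb e}=J_{\bb u+k\bb e}\qquad\text{for }k\gg0 .
\end{equation}

Now let $f\in J$ be homogeneous of degree $\bb w$. Take $k$ so large that \eqref{eq:agree} holds and $\bb u+k\bb e-\bb w\in\KK$. Lemma \ref{lem:nzd} gives a nonzerodivisor $g$ on $S/I$ of degree $\bb u+k\bb e-\bb w$. Then $gf\in J_{\bb u+k\bb e}\subset I$, so $f\in I$. Thus $J\subseteq I$, and equality holds because the Hilbert functions agree.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subset\PP(T_{\bb v})$ and let $F\in T_{\bb v}$ have border rank $r$. Let $\bb e$ be an ample class, for instance $\bb e=\bb c_1+\cdots+\bb c_l$. Assume that some $\bb u\in\KK$ satisfies
\[
\HF(S/\Ann(F),\bb u)=\HF(S/\Ann(F),\bb u+\bb e)=r .
\]
If $I\in\VSPb(F,r)$ is $B$-saturated, then it is the only point of $\VSPb(F,r)$.
\end{theorem}
\begin{proof}
The hypothesis in degree $\bb u$ gives $\dim_\CC S_{\bb u}\geq r$. Let $J\in\VSPb(F,r)$. The spaces $I_{\bb u+\bb e}$ and $J_{\bb u+\bb e}$ have codimension at most $r$ in $S_{\bb u+\bb e}$. They lie in $\Ann(F)_{\bb u+\bb e}$, which has codimension $r$, so both are equal to it. Proposition \ref{prop:rigid} yields $J=I$.
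\end{proof}

\section{Sums of points and minimal border rank}\label{sec:appl}

\subsection{Sums of points}

The following is a toric counterpart of \cite[Corollary 6.4]{MV}, which concerns forms of odd degree. Its assumption on $Z$ holds for very general points \cite[Lemma 3.9]{BB}.

\begin{corollary}\label{cor:sums}
Let $\bb v=\bb u+\bb e+\bb u'$ with $\bb u,\bb u'\in\KK$ and $\bb e$ ample, and let $1\leq r\leq\min\{\dim_\CC S_{\bb u},\dim_\CC S_{\bb u'}\}$. Let $Z=\{[F_1],\ldots,[F_r]\}\subset X\subset\PP(T_{\bb v})$ be a set of $r$ points whose $B$-saturated ideal satisfies $\HF(S/I_Z,\cdot)=h_{r,X}$. Then $F=F_1+\cdots+F_r$ has border rank $r$, and $\VSPb(F,r)=\{I_Z\}$.
\end{corollary}
\begin{proof}
Each $F_i$ is a nonzero multiple of evaluation at the $i$-th point. Hence $I_Z\subset\Ann(F)$ and $I_Z\in\VSPb(F,r)$. Let $\bb w\in\{\bb u,\bb u+\bb e\}$. Then $\dim_\CC S_{\bb v-\bb w}\geq r$, so $Z$ imposes independent conditions on $S_{\bb v-\bb w}$. Choose $q_i\in S_{\bb v-\bb w}$ vanishing at every point of $Z$ except the $i$-th. If $g\in\Ann(F)_{\bb w}$, then $F(gq_i)=0$ shows that $g$ vanishes at the $i$-th point. So $\Ann(F)_{\bb w}=(I_Z)_{\bb w}$ has codimension $r$. In particular $\VSPb(F,r')=\emptyset$ for $r'<r$, so $\brk(F)=r$ and Theorem \ref{thm:main} applies.
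\end{proof}

\begin{example}[The sextic del Pezzo surface]\label{ex:dP6}
Let $X$ be the blow-up of $\PP^2$ at the three coordinate points, with line class $H$ and exceptional classes $E_1,E_2,E_3$. The minimal generators of $\KK$ are
\[
H,\quad H-E_1,\quad H-E_2,\quad H-E_3,\quad 2H-E_1-E_2-E_3 .
\]
Their sum is $2\bb e$, where $\bb e=3H-E_1-E_2-E_3$ is ample and $\dim_\CC S_{\bb e}=7$. Take $\bb v=3\bb e$. By Corollary \ref{cor:sums} with $\bb u=\bb u'=\bb e$, a sum $F$ of seven very general points has border rank $7$ and is border identifiable.

The criterion with $\bb c_1+\cdots+\bb c_5=2\bb e$ does not apply to $F$. It would require a nonzero $\bb u\in\KK$ with $7=\HF(S/\Ann(F),\bb u+2\bb e)\leq\dim_\CC S_{\bb e-\bb u}$. Any nonzero $g\in S_{\bb u}$ would then satisfy $S_{\bb e}=gS_{\bb e-\bb u}$, which is impossible because $\bb e$ has no base points.
\end{example}

\subsection{Tensors of minimal border rank}

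Let $X=(\PP^{m-1})^3$ with $m\geq2$, and let $\bb v=(1,1,1)$. A tensor $F\in T_{\bb v}$ is {\it concise} if $\Ann(F)$ is zero in degrees $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. It is {\it nonwild} if $\Ann(F)$ contains the $B$-saturated ideal of a smoothable scheme of length $\brk(F)$. Here $\bb v$ is too small for Theorem \ref{thm:main} to apply with $r=m$, but the same count works. It recovers \cite[Corollary 7.4]{MV}, whose original proof relies on \cite[Theorem 9.2]{JLP}.

\begin{proposition}\label{prop:tensors}
Let $F\in T_{(1,1,1)}$ be concise, nonwild and of border rank $m$. Let $N$ be the ideal generated by the parts of $\Ann(F)$ of degrees $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Then $\VSPb(F,m)=\{(N:B^\infty)\}$.
\end{proposition}
\begin{proof}
Let $I\subset\Ann(F)$ be the $B$-saturated ideal of a scheme of length $m$. Then $\HF(S/I,\cdot)\leq m$. By conciseness, equality holds in degrees $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. By Lemma \ref{lem:nzd}, it then holds in every nonzero degree in $\NN^3$. So $\HF(S/I,\cdot)=h_{m,X}$.

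By border apolarity $\VSPb(F,m)$ is nonempty; let $J$ be any of its points. The function $\HF(S/\Ann(F),\cdot)$ takes the same value at $\bb w$ and $\bb v-\bb w$, so it equals $m$ in the three degrees generating $N$. Hence $I$, $J$ and $N$ agree in these degrees, and $N\subseteq I\cap J$.

Let $U_1,U_2,U_3$ be the parts of $S/N$ of degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. Let $\alpha,\beta,\gamma$ be nonzerodivisors on $S/I$ of these respective degrees. Comparing dimensions gives
\[
U_1U_2=\alpha U_2=\beta U_1\qquad\text{and}\qquad U_1U_3=\gamma U_1 .
\]
Therefore $(S/N)_{(a,b,c)}=U_1^aU_2^bU_3^c=\alpha^{a-1}\beta^b\gamma^cU_1$ has dimension at most $m$ for all $a,b,c\geq1$. So $I$, $J$ and $N$ agree in all such degrees, and the last paragraph of the proof of Proposition \ref{prop:rigid} gives $J=I$. Finally $BI\subseteq N\subseteq I$, so $I=(N:B^\infty)$.
\end{proof}

\section{Outlook and open problems}\label{sec:outlook}

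For $\bb e=\bb c_1+\cdots+\bb c_l$, the regularity argument of \cite{MV} has a by-product that identifiability does not need: $I_{\bb u+\bb e}$ generates $I$ in every degree of $\bb u+\bb e+\KK$. Our proof works unchanged with $N=(I_{\bb u+\bb e})$. It gives generation for every ample $\bb e$, but only in the degrees $\bb u+k\bb e$ with $k\gg0$.

\begin{question}
Let $I$ and $\bb u$ be as in Proposition \ref{prop:rigid}, and let $\bb e$ be any ample class. Does the ideal $(I_{\bb u+\bb e})$ agree with $I$ in every degree of $\bb u+\bb e+\KK$?
\end{question}

\end{document}
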